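\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\def\tri{\mathcal{T}}
\def\Z{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Canonical Surfaces and Minimal Triangulations of Hyperbolic 3--Manifolds with Geodesic Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every triangulation of a compact, orientable, hyperbolic 3--manifold with connected geodesic boundary of genus $g$ is shown to have at least $\lceil 22g/3\rceil-2$ tetrahedra. The bound is attained for each $g\ge4$ congruent to $1$ modulo $3$, giving an infinite family of minimal triangulations. A related argument raises the lower bound for the simplicial volume of such manifolds from $\frac54\|\partial M\|$ to $\frac74\|\partial M\|$.
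\end{abstract}

\maketitle

\section*{Prologue}

A compact 3--manifold with boundary can be given an ideal triangulation, or an ordinary one in which the boundary is a subcomplex. Many infinite families of minimal ideal triangulations are known \cite{FMP,JRST,FS}. Much less is known about ordinary triangulations. The genus $g$ handlebody needs exactly $3g-2$ tetrahedra \cite{JR:LT}. The product of a closed genus $g$ surface with an interval needs exactly $10g-4$, as shown by Bucher, Frigerio and Pagliantini \cite{BFP} and by Jaco, Johnson, Spreer and Tillmann \cite{JJST}. These two families are extremal. By \cite{BFP}, an aspherical manifold needs at least $3|\chi(M)|$ tetrahedra, and at least $5|\chi(M)|$ if its boundary is incompressible.

This leaves open the case of hyperbolic manifolds with geodesic boundary. What is the optimal constant for them, and can minimal triangulations be found for infinitely many of them? To our knowledge neither question had been answered. The present paper answers both. The constant is $22/3$.

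The method resembles that of Jaco, Rubinstein and Tillmann \cite{JRT}. They colour the edges of a triangulation of a closed manifold using $\Z_2$--cohomology classes. The colouring sorts the tetrahedra into five types and determines canonical normal surfaces, whose topology forces the triangulation to be large. (See \cite{HS} for a recent variant with $\Z_3$--coefficients.) Here the colouring is supplied by the boundary. The same five types appear, and the canonical surface is parallel to the boundary.

Counting tetrahedra by their position relative to the boundary goes back to \cite{BFP,JJST}. The treatment of the product region follows Jaco and Rubinstein \cite{JR}, and frames and crossings come from their theory of inflations \cite{JR:I}. The new ingredient is a sharp lower bound for the number of crossings, obtained by orienting the edges of each tetrahedron.


\section{Definitions, results and applications}

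A \emph{triangulation} $\tri$ of $M$ is a finite set of tetrahedra with affine pairings of some of their faces, such that the quotient is $M$. The unpaired faces make up $\partial M$. Let $|\tri|$ be the number of tetrahedra and $\Delta(M)$ its minimum.

Call a compact, connected, orientable, irreducible 3--manifold \emph{acylindrical} if its boundary is non-empty, incompressible and contains no sphere, and every incompressible annulus in it is boundary parallel. Compact orientable hyperbolic manifolds with non-empty geodesic boundary are acylindrical.

\begin{theorem}[Boundary bounds complexity]\label{thm:bound}
If $M$ is acylindrical and has $\beta$ boundary components, then
$$\Delta(M)\ \ge\ \frac{22\,|\chi(M)|+7}{3}+3\beta .$$
In particular, if $\partial M$ is connected of genus $g$, then $\Delta(M)\ge\lceil 22g/3\rceil-2$.
\end{theorem}

\begin{theorem}\label{thm:family}
For every $g\ge4$ with $g\equiv1 \pmod 3$, there is a compact, orientable, hyperbolic 3--manifold $M_g$ with connected geodesic boundary of genus $g$ such that
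$$\Delta(M_g)=\frac{22g-4}{3}=\Big\lceil \frac{22g}{3}\Big\rceil-2 .$$
\end{theorem}

Part of the argument applies to real cycles. Let $\|\cdot\|$ denote simplicial volume.

\begin{theorem}\label{thm:sv}
If $M$ is a compact, orientable, hyperbolic 3--manifold with non-empty geodesic boundary, then $\|M\|\ge\frac74\|\partial M\|=7|\chi(M)|$.
\end{theorem}

This improves the constant $\frac54$ of \cite{BFP}. Since $\|M\|\le\Delta(M)$, we obtain
$$7g-7\le\|M_g\|\le(22g-4)/3 .$$
The best constant in Theorem~\ref{thm:sv} therefore lies between $\frac74$ and $\frac{11}{6}$. We do not determine it.

The canonical surface is constructed in Section~\ref{sec:surface}. Section~\ref{sec:bounds} bounds the number of tetrahedra in terms of a quantity called the number of switches, which is estimated in Section~\ref{sec:switches}. Theorems~\ref{thm:bound} and \ref{thm:sv} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:family} in Section~\ref{sec:family}.

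The following questions remain.

(1) Does $\|M_g\|/g$ tend to $22/3$? The manifolds $M_g$ belong to the family for which Frigerio and Moraschini \cite{FM} computed the ideal simplicial volume. Their ordinary simplicial volume is unknown.

(2) What is the best additive constant in Theorem~\ref{thm:bound} when $g\not\equiv1\pmod 3$?

(3) Is there a sharp bound for manifolds with essential annuli which interpolates between the constants $5$ and $22/3$?


\section{The canonical surface parallel to the boundary}\label{sec:surface}

In Sections~\ref{sec:surface}--\ref{sec:switches}, $M$ is acylindrical with $\beta$ boundary components, $\tri$ is any triangulation of $M$, and $m=-\chi(M)$. Thus $\chi(\partial M)=-2m$.

\subsection{Colouring of edges}\label{subsec:types}

Let $K$ be the union of $\partial M$ with a forest of edges which joins each interior vertex to $\partial M$ by exactly one path. Call a closed surface \emph{admissible} if it cuts off a collar of $\partial M$ containing $K$ and meets each edge at most twice. The frontier of a regular neighbourhood of $K$ is admissible. Fix an admissible surface $S$ of least \emph{weight}, that is, with fewest intersections with the edges.

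We may assume that $S$ is normal. The usual normalisation moves take place in the complement of $K$ and do not increase the intersection with any edge. Since $S$ is incompressible, a compression only splits off a sphere. This sphere bounds a ball, and the ball misses $K$ because each component of $K$ meets $\partial M$. So the moves preserve admissibility. We call $S$ the \emph{canonical surface}. The closure $M_0$ of the complement of the collar is homeomorphic to $M$.

Both ends of an edge lie in the collar. Hence an edge either misses $S$, and is called \emph{even}, or meets it twice, and is called \emph{odd}. A normal surface cannot meet just one side of a face. So the even edges partition the four corners of each tetrahedron into classes. Unless there is only one class, $S$ has one normal disc around each class.

The manifold $M_0$ meets a face with three odd edges in a \emph{hexagon}, and a face with two odd edges in a \emph{rectangle}. Numbering the types as in \cite{JRT}, it meets the tetrahedra in the following \emph{pieces}.
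\begin{itemize}
\item[] Type I, partition $2+1+1$: a \emph{prism}, with two hexagons and two rectangles.
\item[] Type II, partition $2+2$: a quadrilateral times an interval.
\item[] Type III, partition $3+1$: a triangle times an interval.
\item[] Type IV, partition $4$: the empty set.
\item[] Type V, partition $1+1+1+1$: a \emph{truncated tetrahedron}, with four hexagons.
\end{itemize}

\subsection{The product region}

Let $\mathcal B$ be a thin neighbourhood in $M_0$ of the union of the odd edges, the rectangles, and the pieces of types II and III. It is an $I$--bundle over a compact surface $W$, with horizontal boundary in $S$. Its complement consists of truncated tetrahedra and prisms glued along hexagons.

\begin{lemma}\label{lem:annuli}
The preimage in $\mathcal B$ of a simple closed curve in $W$ is an annulus whose boundary curves bound disjoint discs in $S$.
\end{lemma}

\begin{proof}
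Denote the preimage by $A$, and suppose first that it is a M\"obius band. If $\partial A$ is inessential in $S$, then $M_0$ contains a projective plane, which is impossible. Otherwise the frontier of a neighbourhood of $A$ is an incompressible annulus. It is boundary parallel, but not through that neighbourhood. Then $M_0$ is a solid torus, which is also impossible.

So $A$ is an annulus. Isotope the curve so that one fibre of $A$ is a segment of an odd edge, and $A$ misses the edges otherwise.

If $\partial A$ is essential in $S$, then $A$ is parallel into $S$. Pushing $S$ across the parallelism and just past $A$ gives an admissible surface of smaller weight. Hence the two boundary curves bound discs $D$ and $D'$ in $S$.

Suppose $D'\subset D$. Push $A\cup D'$ slightly into $M_0$ to obtain a properly embedded disc with boundary $\partial D$. Together with $D$ it bounds a ball in $M_0$. Moving $D$ across this ball again gives an admissible surface of smaller weight. So the discs are disjoint.
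\end{proof}

\begin{lemma}\label{lem:handles}
There is a component $H$ of $\overline{M_0\setminus\mathcal B}$ such that $M_0$ is obtained from $H$ by attaching 2--handles along the annuli $H\cap\mathcal B$. If there are $e$ handles and $H$ contains $n$ truncated tetrahedra, then $n=m+e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:annuli}, each component of $\mathcal B$ is a product, and its top surface lies in a disc in $S$ bounded by one of its boundary curves. Consider the vertical annulus through that curve. Together with the two discs given by Lemma~\ref{lem:annuli}, it bounds a ball containing the component.

The annuli are disjoint and $S$ contains no sphere, so any two of these balls are disjoint or nested. The maximal balls are the handles, and $H$ is the closure of their complement. It is connected because each handle meets it in a single annulus. Finally, $H$ retracts to a graph with $n$ vertices of valence four and all others of valence two. Hence $-m=\chi(M_0)=-n+e$.
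\end{proof}

The handles may contain further prisms and truncated tetrahedra. Each handle meets $S$ in two discs $D_+$ and $D_-$, called its \emph{caps}.

In $H$, the hexagons of the truncated tetrahedra are joined in pairs by $2n$ chains of prisms, possibly empty. Call these chains \emph{corridors}. A corridor has three \emph{corners}, running along $S$, and three \emph{sides}, running along attaching annuli of handles. The two corners adjacent to a side run along the two caps of the corresponding handle.

The surface $S\cap H$ is a regular neighbourhood of a trivalent graph $G$. This graph has a node at each corner of each truncated tetrahedron of $H$, and an edge along each corner of each corridor. Its complementary regions correspond to the $2e$ caps.


\section{Combinatorial bounds for triangulations}\label{sec:bounds}

\subsection{The frame}

Each rectangle has one arc on $S$ that runs alongside an even edge. Every quadrilateral of $S$ has two opposite arcs of this kind; join their midpoints by a segment. In a tetrahedron of type III, the triangle next to the even face has three such arcs; join their midpoints by a tripod. The result is a graph $\Phi\subset S$ with one trivalent vertex in each tetrahedron of type III and no other vertices.

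Each part into which $\Phi$ cuts a normal disc faces a single corner of its tetrahedron, compatibly with the face pairings. So each component of $S\setminus\Phi$ can be coned to a vertex of $\tri$. It is therefore null-homotopic in $M$, and hence lies in a disc in $S$. It follows that each component of $S$ contains a component of $\Phi$ whose complementary regions are discs.

Let $\Phi_0$ be the union of these $\beta$ components of $\Phi$. We call it the \emph{frame}. Let $R\ge\beta$ be the number of discs in $S\setminus\Phi_0$.

In each prism of $H$, the graphs $\Phi$ and $G$ cross once, and they do not meet elsewhere. Put $f=|\Phi_0\cap G|$. For a cap $D$, let $\kappa(D)$ be the number of components of $\Phi_0\cap D$. Each of these components reaches $\partial D$.

\begin{lemma}\label{lem:frame}
There are at least $4m+2\beta$ tetrahedra of type III, and
$$f\ \ge\ 2m+\beta+\sum_D\kappa(D).$$
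\end{lemma}

\begin{proof}
We have $\chi(\Phi_0)=-2m-R$, so $\Phi_0$ has $4m+2R$ trivalent vertices. This proves the first claim.

The frame consists of the graphs $\Phi_0\cap D$ and of $f$ arcs across $S\cap H$. Hence
$$f=2m+R+\sum_D\big(\kappa(D)-b_1(\Phi_0\cap D)\big).$$
Now $b_1(\Phi_0\cap D)$ counts the regions of $S\setminus\Phi_0$ lying in the interior of $D$. In each component of $S$, at least one region meets $G$ and is not counted in this way. So $R-\sum_D b_1(\Phi_0\cap D)\ge\beta$.
\end{proof}

\subsection{Switches and crossings}

Travel once around the attaching annulus of a handle $h$. Record the letter $+$ whenever $\Phi_0$ crosses $\partial D_+$, and $-$ whenever it crosses $\partial D_-$. Each passage along a prism gives at most one letter, so this defines a cyclic word. A \emph{switch} is a pair of adjacent, distinct letters.

Let $2k_h$ be the number of switches of $h$, and put $s=\sum_h2k_h$. For $i=0,1,2$, let $e_i$ be the number of handles whose word uses exactly $i$ different letters. Let $x_h$ be the number of tetrahedra not of type III whose piece lies in $h$.

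\begin{lemma}\label{lem:crossings}
If the word of $h$ is non-empty, then $x_h+\kappa(D_+)+\kappa(D_-)\ge k_h+1$.
\end{lemma}

\begin{proof}
This is clear if $k=k_h$ is zero, so assume $k\ge1$. Let $\xi$ and $\eta$ be $\Z_2$--valued functions on the components of $D_+\setminus\Phi_0$ and $D_-\setminus\Phi_0$ respectively. At a letter $-$, let $p$ be the current component along $\partial D_+$, and let $q,q'$ be the components along $\partial D_-$ before and after the letter. Define a bilinear form by
$$B(\xi,\eta)=\sum_{\text{letters }-}\xi(p)\,\big(\eta(q)+\eta(q')\big).$$
We estimate its rank in two ways.

Suppose first that distinct arcs of $\partial D_\pm\setminus\Phi_0$ lie in distinct components. The sum telescopes over each of the $k$ blocks of minus signs, giving
$$B(\xi,\eta)=\sum_{i\in\Z_k}\xi(p_i)\big(\eta(q_i)+\eta(q_{i+1})\big)$$
with the $p_i$ distinct and the $q_i$ distinct. This form has rank $k-1$. In general, a cap $D$ whose boundary is cut into $\ell$ arcs has $\ell-\kappa(D)+1$ components meeting its boundary. So the form on arcs is restricted to subspaces of codimensions $\kappa(D_\pm)-1$, and
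$$\operatorname{rank}B\ \ge\ k+1-\kappa(D_+)-\kappa(D_-).$$

Next consider a tetrahedron whose piece lies in $h$. Each of its corners faces a part of $D_+$ or of $D_-$. Give the corner that sign, and label it by the component of $D_\pm\setminus\Phi_0$ containing that part. If both signs occur, take the normal triangle or quadrilateral separating them. To an arc of this disc which cuts off a positive corner labelled $p$ from negative corners labelled $q,q'$, assign the value $\xi(p)(\eta(q)+\eta(q'))$. Assign zero to the other arcs.

The values around a triangle sum to zero. The values around a quadrilateral sum to $(\xi(p)+\xi(p'))(\eta(q)+\eta(q'))$, a form of rank at most one. A tetrahedron of type III has three corners of the same sign, so it gives no quadrilateral.

Now sum over all tetrahedra whose pieces lie in $h$. Arcs in faces shared by two of them cancel. The remaining arcs lie in rectangles of prisms of $H$ along the attaching annulus. A rectangle shared by two prisms of $H$ occurs twice along the annulus and contributes zero to $B$. So the sum equals $B(\xi,\eta)$, and $\operatorname{rank}B\le x_h$.
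\end{proof}

\begin{proposition}\label{pro:count}
We have $|\tri|\ge n+6m+3\beta+\frac s2+e_1+e_2$.
\end{proposition}

\begin{proof}
The following sets of tetrahedra are disjoint: the $n$ of type V in $H$, the $f$ of type I in $H$ that meet $\Phi_0$, those of type III, and those counted by the numbers $x_h$. Add their sizes and apply Lemmas~\ref{lem:frame} and \ref{lem:crossings}.
\end{proof}


\section{Controlling switches using tournaments}\label{sec:switches}

\subsection{Arrows and weights}

The attaching annuli pass along each edge of each truncated tetrahedron of $H$ once. At each such passage, insert into the word a symbol which copies the preceding letter. If the word is empty, use $+$ throughout. This creates no switches.

The symbol selects a cap, and hence one end of the edge. Draw an arrow along the edge pointing away from that end. Each truncated tetrahedron of $H$ now carries a tournament on its four corners. On a face, the tournament is either \emph{cyclic} or \emph{transitive}. A transitive face has a \emph{top}, a \emph{middle} and a \emph{bottom} corner, whose out-degrees in the face are $2$, $1$ and $0$.

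Give a node of $G$ a weight according to its out-degree in its tetrahedron, and give each face a value:
$$
\omega=\begin{cases}4/3&\text{out-degree $0$ or $1$,}\\ 1&\text{out-degree $2$,}\\ 0&\text{out-degree $3$,}\end{cases}
\qquad\qquad
\varphi=\begin{cases}7/6&\text{transitive,}\\ 3/2&\text{cyclic.}\end{cases}
$$
The bottom corner of a face has weight $4/3$. Any corner of a face other than a top corner has weight at least $1$.

There are four tournaments on four vertices:
$$
\begin{array}{c|cccc}
\text{out-degrees}&(3,2,1,0)&(3,1,1,1)&(2,2,2,0)&(2,2,1,1)\\ \hline
\text{cyclic faces}&0&1&1&2\\
\sum\varphi&14/3&5&5&16/3\\
\sum\omega&11/3&4&13/3&14/3
\end{array}
$$
Hence every truncated tetrahedron of $H$ satisfies
\begin{equation}\label{eq:tet}
\sum_{\text{faces}}\varphi\ \ge\ \frac23+\sum_{\text{corners}}\omega .
\end{equation}

\subsection{Switches along a corridor}

Call an edge of $G$ \emph{flagged} if it meets $\Phi_0$. For an unflagged edge $j$, let $\mu_j$ be the smaller of the weights at its two ends.

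Let $C$ be a corridor, and number its corners $1,2,3$. Its two end faces $F$ and $F'$ give two tournaments on these corners. Let $s(C)$ be the number of switches along its three sides, counted between the symbols at the two ends. Then $s=\sum_Cs(C)$.

Along the side $ij$ there are letters belonging to corner $i$ precisely when $i$ is flagged, and likewise for $j$. So this side contributes to $s(C)$ at least:
\begin{itemize}
\item[] one, if $i$ and $j$ are both flagged;
\item[] the number of ends at which the arrow is $j\to i$, if only $i$ is flagged;
\item[] one, if neither is flagged and the arrows at the two ends disagree.
\end{itemize}

\begin{lemma}\label{lem:corridor}
For every corridor $C$,
$$s(C)+\sum_{j\ \mathrm{unflagged}}\mu_j\ \ge\ \varphi(F)+\varphi(F').$$
\end{lemma}

\begin{proof}
Denote the left hand side by $L$. It suffices to show that either $L\ge3$, or $L\ge7/3$ and both ends are transitive.

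(Three flags) Each side contributes, so $L\ge3$.

(Two flags) Let $3$ be the unflagged corner, and let $d$ be the sum of its out-degrees in $F$ and $F'$. Then $s(C)\ge1+d$. If $d=0$, then $3$ is the bottom at both ends and $L\ge1+4/3$. If $d=1$, then $\mu_3\ge1$ and $L\ge3$. If $d\ge2$, then $L\ge3$.

(One flag) Let $1$ be the flagged corner. For $j=2,3$, either $\mu_j\ge1$, or $j$ is the top at some end and the side $1j$ contributes. This accounts for $2$, so $L\ge3$ if the arrows on the side $23$ disagree. Otherwise assume $2\to3$ at both ends. Then $\mu_3\ge1$. If the side $13$ contributes, then $L\ge3$. If it does not, then $3$ is the bottom at both ends and $L\ge1+4/3$.

(No flag) If the two tournaments agree, then $L\ge1+4/3$ in the transitive case and $L\ge3$ in the cyclic case. Suppose they differ, so that $s(C)\ge1$. If at most one corner occurs as a top, then $L\ge1+2$. Otherwise we may assume that $1$ is the top in $F$ and $2$ is the top in $F'$. Then the side $12$ contributes and $\mu_3\ge1$. If $3$ is the bottom at both ends, then $L\ge1+4/3$. If not, the arrows also disagree on $13$ or $23$, and $L\ge3$.
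\end{proof}

\begin{proposition}\label{pro:switches}
We have $3s\ge 2n+4-4(e_1+2e_0)$.
\end{proposition}

\begin{proof}
Exactly $e_1+2e_0$ caps are disjoint from $\Phi_0$. Let $A$ be a non-empty set of nodes of $G$, and let $E(A)$ be the number of unflagged edges with both ends in $A$. The graph formed by these nodes and edges lies in the open discs $S\setminus\Phi_0$. Its first Betti number is the number of regions it encloses in these discs, and each such region contains a cap disjoint from $\Phi_0$. Hence
$$E(A)\le|A|-1+e_1+2e_0 .$$

Let $A_1$ be the set of nodes of out-degree at most $2$, and $A_2$ the set of those of out-degree at most $1$. Both are non-empty. We have
$$\sum\omega=|A_1|+\tfrac13|A_2|\qquad\text{and}\qquad\sum\mu_j=E(A_1)+\tfrac13E(A_2).$$
Therefore $\sum\mu_j\le\sum\omega+\frac43(e_1+2e_0-1)$. On the other hand, summing Lemma~\ref{lem:corridor} over all corridors and using (\ref{eq:tet}) gives $s+\sum\mu_j\ge\frac23n+\sum\omega$. The two inequalities imply the claim.
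\end{proof}


\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Combine Propositions~\ref{pro:count} and \ref{pro:switches}, and substitute $n=m+e_0+e_1+e_2$ from Lemma~\ref{lem:handles}. The terms in $e_0$ cancel, leaving
$$|\tri|\ \ge\ \frac{22m+2+5e_1+7e_2}{3}+3\beta .$$
Since $f>0$ by Lemma~\ref{lem:frame}, some word is non-empty. So $e_1+e_2\ge1$, and the bound follows. For $\beta=1$ and $m=g-1$ it equals $22g/3-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sv}]
Let $\Gamma=\pi_1(M)$, and call the boundary components of the universal cover $\widetilde M$ \emph{planes}. Choose a point in each component of $\partial M$, and let $V\subset\widetilde M$ be the set of all lifts of these points. Since $\Gamma$ acts freely, there is an equivariant map of sets $\widetilde M\to V$ taking each plane into itself.

Apply this map to the vertices of the lifted simplices of a real relative fundamental cycle. The result is a finite combination $z$ of $\Gamma$--orbits of alternating quadruples in $V$, with no larger $\ell^1$--norm. Tuples with a repeated entry are zero.

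Call a tuple \emph{planar} if it lies in one plane. Planar tuples span straight simplices in $\partial M$, and $\partial z$ is a planar cycle representing $[\partial M]$. So every planar cycle which differs from $\partial z$ by the boundary of a planar chain has norm at least $\|\partial M\|$.

The planes partition the entries of a quadruple, which thus has one of the types I--V. Write $z=z_{\rm I}+\dots+z_{\rm V}$ accordingly. The cycle $\partial(z-z_{\rm IV})$ is planar. Only quadruples of type III have planar faces in it, one each. Hence $\|\partial M\|\le\|z_{\rm III}\|_1$.

The stabiliser of an ordered pair of distinct planes $(A,B)$ is trivial. We can therefore choose points $\pi(A,B)\in V\cap A$ equivariantly. Let $r_A\colon V\to V\cap A$ fix the points of $A$ and send the points of $B$ to $\pi(A,B)$. For $j=1,2$ and a tuple $\sigma$, put
$$h_j(\sigma)=\sum_A r_A(\sigma),$$
where the sum is over the planes containing at least $j$ entries of $\sigma$.

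Then $\partial h_j(\sigma)=h_j(\partial\sigma)+\rho_j(\sigma)$. Here $\rho_j(\sigma)$ is a sum over the planes $A$ containing exactly $j$ entries of $\sigma$. Its terms are, up to sign, the images under $r_A$ of the faces obtained by deleting one of these $j$ entries. Since $h_j(\partial z)=\partial z$, the planar cycle $-\rho_j(z)$ is homologous to $\partial z$.

A term of $\rho_j(\sigma)$ vanishes unless the entries outside $A$ lie in distinct planes. So $\rho_1(\sigma)$ vanishes unless $\sigma$ has type V, in which case it has four terms. Likewise $\rho_2(\sigma)$ vanishes unless $\sigma$ has type I, in which case it has two terms. Hence $\|\partial M\|\le4\|z_{\rm V}\|_1$ and $\|\partial M\|\le2\|z_{\rm I}\|_1$. Adding the three estimates gives $\|z\|_1\ge(1+\frac12+\frac14)\|\partial M\|$.
\end{proof}


\section{Triangulations attaining the bound}\label{sec:family}

\subsection{Inflating an ideal triangulation}

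The next lemma reverses the decomposition of Section~\ref{sec:surface}. It is a variant of the inflation construction of \cite{JR:I}.

Suppose the orientable manifold $M$ has an ideal triangulation with $n$ tetrahedra and one edge. Then $M$ is a union of truncated tetrahedra with a single 2--handle attached, and the graph $G\subset\partial M$ has $4n$ nodes and $6n$ edges. Suppose that the edges outside a spanning tree of $G$ are flagged. There are $f=2n+1$ of them. For each flag, insert into the corresponding face a tetrahedron of type I with its even edge at the flagged corner. Where a face has several flags, choose an order for these tetrahedra. This determines a cyclic word of length $2f$ around the handle.

\begin{lemma}\label{lem:inflate}
If this word has $2k$ switches and contains each letter at least three times, then $\Delta(M)\le7n+k-2$.
\end{lemma}

\begin{proof}
Write the word around the boundary of a disc $W$. Draw trivalent trees $\tau_+$ and $\tau_-$ in $W$ whose leaves are the letters $+$ and $-$ respectively. They can be drawn with $k-1$ crossings. Indeed, gather each block of equal letters into a stem and join the positive stems. Then join consecutive negative stems by crossing all but one of the positive stems. The two trees have $2f-4$ trivalent vertices in total.

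Take a tetrahedron of type III for each trivalent vertex, with its even face on the side given by the sign of the tree. Take a tetrahedron of type II for each crossing. Glue these to each other, and to the tetrahedra of type I, along one face for each edge of $\tau_+\cup\tau_-$. Leave the even faces unglued. The total number of tetrahedra is
$$n+f+(2f-4)+(k-1)=7n+k-2 .$$

The pieces of these tetrahedra, as described in Section~\ref{subsec:types}, form a handlebody with the 2--handle $W\times I$ attached. This is a copy of $M$. The graph $\Phi$ on its boundary consists of $\tau_+$, $\tau_-$ and one arc across each flagged edge. Its complement is a thickening of the spanning tree, and hence a disc. So the complex has one vertex, whose link is a disc.

The even edges correspond to the edges of $\Phi$. Each is surrounded by a fan of tetrahedra which ends in unglued faces. The complex is therefore a manifold whose boundary is the union of the even faces and edges. The copy of $M$ is the complement of a regular neighbourhood of this boundary, so the complex triangulates $M$.
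\end{proof}

\subsection{The manifolds $M_g$}

We use only the two tournaments which give equality in (\ref{eq:tet}). They are assembled into two triangulated balls:
\begin{itemize}
\item[] the \emph{block}, with tetrahedra $abcd$, $abdu$, $acdv$;
\item[] the \emph{core}, with tetrahedra $abcd$, $abdw$, $bdwu$, $acdv$.
\end{itemize}
The arrows are
$$a\to b,\quad a\to c,\quad b\to c,\quad b\to d,\quad c\to d,\quad d\to a,\quad d\to w,\quad w\to a,\quad w\to b,$$
and every edge at $u$ or $v$ points into that vertex. The interior faces of both balls are cyclic and the boundary faces are transitive.

A gluing of two transitive faces is \emph{straight} if it preserves top, middle and bottom. It is \emph{twisted} if it exchanges top and middle. Make the following gluings, where $xyz\mapsto x'y'z'$ matches the vertices in the order written.
$$
\begin{array}{l|l|l|l}
&\text{straight}&\text{twisted}&\text{free faces}\\ \hline
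\text{block}&abc\mapsto bdu,\ \ dau\mapsto acv&bcd\mapsto bau&cdv,\ dav\\
\text{core}&dwu\mapsto acv&abc\mapsto adv,\ \ bcd\mapsto bwu,\ \ wab\mapsto dbu&cdv,\ dwa
\end{array}
$$
The free faces are written in the order top, middle, bottom. Orient each ball so that $abc$ is positive on its boundary. Then all the listed gluings reverse orientation, and all the free faces are positive as written. So a twisted gluing of two free faces also reverses orientation.

Let $g=3j+1$ with $j\ge1$. Arrange one core and $j-1$ blocks in a ring by twisted gluings of free faces, as follows. Glue $cdv$ of the core to $cdv$ of the first block. Glue $dav$ of the first block to $dav$ of the second, then $cdv$ of the second to $cdv$ of the third, and so on. Glue the last free face to $dwa$ of the core. The result is an ideal triangulation, with $g$ tetrahedra, of a compact orientable manifold $M_g$.

\begin{lemma}\label{lem:one edge}
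This ideal triangulation has one edge.
\end{lemma}

\begin{proof}
Before the ring is formed, the edges are identified in the following chains.
$$
\begin{array}{llll}
\text{block:}&cd=au=cv,&da=ac=bu=bd=ab=bc=du=av,&dv;\\
\text{core:}&cd=wu=cv,&da=ab=bu=bd=wa,&dw=ac=av=du=bw=bc=dv.
\end{array}
$$
In each case the first two chains each join two sides of one free face. Call the third side of that face \emph{special}. The last chain joins the special sides of the two free faces.

The special side is middle--bottom in $cdv$, top--bottom in $dav$, and top--middle in $dwa$. A twisted gluing preserves the top--middle side and exchanges the other two. So no gluing in the ring matches two special sides. At each of these gluings, the two special sides are therefore joined by a path running through both of the other chains there. Going round the ring gives a single cycle containing every edge.
\end{proof}

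Frigerio, Martelli and Petronio \cite{FMP} showed that an orientable manifold with an ideal triangulation having $g\ge2$ tetrahedra and one edge is hyperbolic, with connected geodesic boundary of genus $g$. So this holds for $M_g$.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Flag the top corner of each straight gluing, and the top and middle corners of each twisted gluing. Flag nothing in the interior faces of the balls.

We check that the unflagged edges form a spanning tree of $G$. Those in the interior faces join the nodes at each vertex of a ball into a path. Contract these paths, so that the nodes become the vertices of the balls. Each gluing joins its bottom corners, and a straight gluing also joins its middle corners. In a block this gives the tree
$$b\text{--}d,\quad d\text{--}u,\quad c\text{--}u,\quad a\text{--}c,\quad u\text{--}v .$$
In the core it gives the isolated node $a$ and the tree
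$$w\text{--}c,\quad c\text{--}v,\quad u\text{--}v,\quad d\text{--}u,\quad b\text{--}u .$$
The ring adds a path from $v$ in the core, through $v$ in each block, to $a$ in the core. The result is a spanning tree.

To count switches, insert into the word the symbols given by the tails of the arrows. This cannot decrease their number. At an interior face or a straight gluing, the arrows agree and point away from any flagged corner, so no switch occurs. At a twisted gluing the same holds for the two sides containing the bottom corner. On the remaining side, place each of the two inserted tetrahedra next to the face in which its flagged corner is the top. Then exactly one switch occurs.

There are $3+(j-1)+j=2j+2$ twisted gluings, and each contributes both letters to the word. So Lemma~\ref{lem:inflate} applies with $k\le j+1$, and
$$\Delta(M_g)\ \le\ 7(3j+1)+(j+1)-2\ =\ 22j+6\ =\ \frac{22g-4}{3}.$$
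Theorem~\ref{thm:bound} gives $\Delta(M_g)\ge22j+\frac{16}{3}$. Since $\Delta(M_g)$ is an integer, equality holds.
\end{proof}


\end{document}
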